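\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[numbers]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{observation}[thm]{Observation}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\newcommand{\ii}{\mathrm{i}}

\title{Predicting Priority-Based Allocations with\\ Subquadratically Many Mistakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller repeatedly serves subsets of $n$ buyers in a hidden priority
order, and each buyer takes her favorite among whichever of $m$ items
remain. A learner sees who arrives and must predict the allocation. For
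unit-demand buyers, Blum, Mansour and Morgenstern gave an efficient
algorithm that makes $O(n^2m\log m)$ mistakes, and asked whether
$O(nm\log m)$ is achievable. We give a deterministic polynomial-time
algorithm with mistake bound
$\tilde O(\min\{n^{7/4}k,\ nk^3,\ n^2+nk^2\})$, where $k=\min\{n,m\}$.
This is a polynomial improvement for every $m$, and it is optimal up to
logarithmic factors when $m$ is polylogarithmic in $n$. It does not reach
$O(nm\log m)$. When prices vary over $\{0,\dots,V\}$, we obtain
$\tilde O(n^{7/4}m)$ mistakes for unit-demand buyers and
$O(nm\log V+n\log^3n)$ for additive buyers. The latter is optimal once
$m\log V\ge\log^3 n$. Finally, we answer their question about
single-minded buyers with multiple copies of items in the negative, under
a standard cryptographic assumption.
\end{abstract}

\section{Introduction}

Every evening, some of a hospital's nurses ask for an extra shift, and
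every morning a schedule appears on the wall. The head nurse lets them
choose one at a time, in an order that she has never disclosed, and each
takes the best shift still open. An observer sees only who asked and who
got what. How many times can the schedule surprise him?

This is the problem of learning an \emph{ordered arrival mechanism},
introduced by \citet{BMM}. There are $n$ buyers and $m$ items. In each
round a subset of the buyers arrives, the learner predicts the allocation,
and the true allocation is revealed. We want an efficient learner that
makes few mistakes on every sequence of subsets.

The difficulty is that a mistake has two explanations. Suppose we
predicted that buyer $i$ would get item $b$, but she got $a$ and buyer $u$
got $b$. Perhaps $i$ prefers $a$ to $b$, or perhaps $u$ was served first.
The algorithm of \cite{BMM} accepts the first explanation until its data
on $i$ become contradictory. It then demotes $i$ and learns her
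preferences again. This can happen $n$ times per buyer, which costs a
factor $n$ over the optimal bound.

Our approach avoids committing to an order. Two allocations differ along
cycles and paths of buyers. Call a buyer a \emph{peak} if she has priority
over both of her neighbors there. A peak really did choose between her two
candidate items, and every mistake has a peak, although we cannot tell
which buyer it is. We let polynomially many \emph{bettors} wager on the
buyers' choices, and we forecast so that no bettor can win much. One bettor
profits from peaks unless neighboring buyers are usually close in priority.
There are few such close pairs, and a bettor assigned to one pair profits
if that pair is involved in many peaks. Together these facts limit the
number of mistakes.

\subsection{Our Results}

Table~\ref{tab:results} lists our bounds. The main result is
Theorem~\ref{thm:main}, for unit-demand buyers with fixed prices. For every
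$m\ge2$ it improves the previous bound by a factor of at least
$n^{1/4}/\log^{7/2}n$, up to a constant. For $m=n^{o(1)}$ its mistake bound
is $n^{1+o(1)}$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Type of buyers & Prices & Previous bound \cite{BMM} & This paper\\\hline
Unit-demand & fixed & $O(n^2m\log m)$ & $O(n^{7/4}k\log^{7/2}n)$\\
 & & & $O(nk^3\log^3n)$\\
 & & & $O((n^2+nk^2)\log n)$\\\hline
Unit-demand & variable & $O(n^2m^2\log(mV))$ & $O(n^{7/4}m\log^{7/2}(nmV))$\\\hline
Additive & variable & $O(n^2m\log V)$ & $O(nm\log V+n\log^3n)$\\\hline
\end{tabular}
\caption{Mistake bounds of efficient algorithms. Here $k=\min\{n,m\}$, and
values and variable prices lie in $\{0,\dots,V\}$.}
\label{tab:results}
\end{table}

Two questions are posed explicitly in \cite{BMM}. The first is whether
$O(nm\log m)$ mistakes can be achieved efficiently for unit-demand buyers
when $m=\Omega(\log n)$. We narrow the gap but do not close it; see
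Section~\ref{sec:discussion}. The second is whether the winners among
single-minded buyers can be predicted efficiently when items have several
copies. Theorem~\ref{thm:copies} shows that they cannot, if local
pseudorandom generators exist.

\subsection{Related Work}

The model and the bounds that we improve are from \cite{BMM}, and we know
of no later improvement to them. Online learning of a single agent from her
choices is studied by \citet{Amin} and \citet{Jabbari}. \citet{EGK} learn a
stable matching from blocking pairs. There the feedback certifies a
preference, whereas our feedback leaves open whether a preference or a
priority was wrong.

Several of our tools come from online learning. \citet{HKS} showed that
matrix multiplicative weights \cite{TRW} learn a ranking from noisy
comparisons, with the same $\log^3$ overhead that appears here. Our
Lemma~\ref{lem:bet} is a variant of their result that allows many
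simultaneous comparisons and price offsets. It uses the variance-corrected
exponential familiar from matrix martingale inequalities \cite{Tropp}.
Forecasting so that no bettor gains is \emph{defensive forecasting}
\cite{VTS,FP}, and bettors that act only on some inputs are
\emph{specialists} \cite{FSSW}. Computing a fractional matching as the
equilibrium of a skew-symmetric game is due to \citet{KMN}, in the context
of popular matchings. Cutting-plane methods were turned into mistake-bound
learners by \citet{MT}. Our contribution is the reduction to counting peaks
and the argument that counts them.

\section{Model and Preliminaries}\label{sec:prelim}

There are $n\ge2$ buyers and $m$ items, and $k=\min\{n,m\}$. The buyers
have a hidden priority order $\succ$. Let $h(i)\in\{1,\dots,n\}$ be the
\emph{height} of buyer $i$, so that $i\succ j$ exactly when $h(i)>h(j)$. In
each round an adversary chooses a set $S$ of buyers, and in the
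variable-price model also a price vector $p$. The buyers of $S$ are served
in the order $\succ$, and each takes her favorite bundle of the remaining
items. The learner predicts the allocation $X$ and then sees it. A round is
a \emph{mistake} if the prediction differs from $X$ in any way. Our
learners change state only after mistakes.

We use two subroutines. The first is Vaidya's cutting-plane method.

\begin{lemma}[\cite{Vaidya}; see also \cite{MT}]\label{lem:vaidya}
Let $K\subseteq[-\rho,\rho]^N$ be an unknown cube of side $1/2$. There is a
deterministic polynomial-time algorithm that proposes points
$z\in\mathbb Q^N$ and has the following property. If each proposal $z$ is
answered by some $c\in\{0,\pm1\}^N$ with $c\cdot z\le0$ and $c\cdot z'>0$
for all $z'\in K$, then it receives $O(N\log(N\rho))$ answers.
\end{lemma}

The second subroutine manages bets on comparisons. Each \emph{bettor} $g$
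owns a set $U_g$ of \emph{nodes}. These sets are disjoint and contain $N$
nodes in all. A \emph{comparison} $[f:f']_\delta$ consists of two distinct
nodes of the same bettor and an integer offset $\delta$, which we omit when
it is zero. Its \emph{reverse} is $[f':f]_{-\delta}$. An \emph{update} is a
collection of comparisons with nonnegative weights. The \emph{load} of a
node is the total weight of the comparisons that contain it, and we require
all loads in an update to be at most $2$.

In the analysis, we give each node $f$ an integer $\val(f)$. The
\emph{outcome} of $[f:f']_\delta$ is then $\sgn(\val(f)-\val(f')-\delta)$.
The values are \emph{$Q$-admissible} if $0<|\val(f)-\val(f')-\delta|<Q$ for
every comparison in every update. For $U\subseteq U_g$, let $\gain(U)$ be
the weighted sum, over all updates, of the outcomes of the comparisons with
both nodes in $U$. Let $W_g$ be the total weight of all comparisons of $g$.

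\begin{lemma}\label{lem:bet}
Let $R\ge N$, $Q\ge2$ and $\ell=\log(RQ)$. There is an algorithm that
maintains a rational \emph{score} $\sigma(c)$ for each comparison $c$,
negated by reversal, with the following guarantee. Suppose it receives at
most $R$ updates, and in each of them the weighted sum of the current
scores is at most $0$. Then, for all $Q$-admissible values, all bettors $g$
and all $U\subseteq U_g$,
\[
\gain(U)\le\sqrt{C|U|\ell^3W_g}+C|U|\ell^3,
\]
where $C$ is an absolute constant. The algorithm is deterministic and runs
in time $\poly(R,Q)$. A randomized version runs in time $\poly(R,\log Q)$
and has the same guarantee with probability at least $1-2^{-R}$.
\end{lemma}

\begin{proof}
Let $\Theta=\{\pi j/Q: 0<j<Q,\ j\text{ odd}\}$ and
$\alpha_\theta=\frac2Q\cot\frac\theta2$. The discrete sine transform gives
\begin{equation}\label{eq:fourier}
\sgn z=\sum_{\theta\in\Theta}\alpha_\theta\sin(\theta z)
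\qquad\text{for integers }0<|z|<Q .
\end{equation}
Since $0<\alpha_{\pi j/Q}\le 4/(\pi j)$, we have
$\sum_\theta\alpha_\theta=O(\ell)$. For $c=[f:f']_\delta$, define the
Hermitian matrix
\[
K_\theta(c)=\tfrac1{2\ii}\left(e^{-\ii\theta\delta}\mathbf 1_{f'}\mathbf 1_f^{\top}
-e^{\ii\theta\delta}\mathbf 1_f\mathbf 1_{f'}^{\top}\right),
\]
where $\mathbf 1_f$ is a coordinate vector. Reversing $c$ negates this
matrix.

For each bettor $g$, each $\theta\in\Theta$ and each power of two
$\eta\in[\frac1{4R},\frac14]$, keep a Hermitian matrix $M_{g,\theta,\eta}$
indexed by $U_g$, initially zero. The score of a comparison $c$ of $g$ is
\[
\sigma(c)=\sum_{\theta,\eta}\eta\tr\left(e^{M_{g,\theta,\eta}}K_\theta(c)\right),
\]
rounded antisymmetrically to within $R^{-2}$. Given an update, let $L$ be
the weighted sum of $K_\theta(c)$ over the comparisons of $g$, and let
$\Delta$ be the diagonal matrix of twice the loads on $U_g$. Add
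$B=\eta L-\eta^2\Delta$ to $M_{g,\theta,\eta}$.

We first bound the matrices. The absolute row sum of $L$ at $f$ is at most
$\Delta_{ff}/4\le1$, so Cauchy--Schwarz gives $L^2\preceq\Delta/4$. Hence
$\|B\|\le\frac12$ and
\[
B^2\preceq2\eta^2L^2+2\eta^4\Delta^2\preceq\eta^2\Delta .
\]
It follows that $e^B\preceq I+B+B^2\preceq I+\eta L$. By the
Golden--Thompson inequality,
$\tr e^{M+B}\le\tr e^M+\eta\tr(e^ML)$. So an update increases
$\sum_{g,\theta,\eta}\tr e^{M_{g,\theta,\eta}}$ by at most the weighted sum
of the unrounded scores. An update has total weight at most $N\le R$, so
this increase is at most $1/R$. The sum of traces therefore stays at most
$\poly(R,|\Theta|)$, and every matrix satisfies $M\preceq\Lambda I$ for
some $\Lambda=O(\ell)$ with $\Lambda\ge1$.

Now fix a nonempty $U\subseteq U_g$. Put $\xi_f=e^{\ii\theta\val(f)}$ for
$f\in U$ and $\xi_f=0$ otherwise. Then $\xi^*K_\theta(c)\xi$ equals
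$\sin(\theta(\val(f)-\val(f')-\delta))$ if both nodes of $c$ lie in $U$,
and equals zero if not. Let $G_\theta$ be the weighted sum of these
quantities over all updates. The traces of the matrices $\Delta$ add up to
$4W_g$, so
\[
\eta G_\theta-4\eta^2W_g\le\xi^*M_{g,\theta,\eta}\,\xi\le\Lambda|U| .
\]
As $W_g\le R^2$, some $\eta$ is within a factor $2$ of
$\min\{\frac14,\sqrt{\Lambda|U|/W_g}\}$. This gives
$G_\theta=O(\sqrt{\Lambda|U|W_g}+\Lambda|U|)$. Multiplying by
$\alpha_\theta$ and summing proves the bound, by \eqref{eq:fourier}.

For the randomized version, we replace \eqref{eq:fourier} by an
importance-sampled average. Draw $j$ by choosing one of the $O(\ell)$
dyadic intervals meeting $[1,Q)$ uniformly, and then a uniform integer in
it. Each $j<Q$ has probability $\Omega(1/(j\ell))$, so each reweighted
coefficient is nonnegative and $O(\ell)$. By Hoeffding's inequality and a
union bound over $z$, an average of $\poly(R,\ell)$ samples is within
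$R^{-2}$ of $\sgn z$ for all $0<|z|<Q$, with probability at least
$1-2^{-R}$. The argument above then applies with an additional error of at
most $R^{-2}W_g\le1$.
\end{proof}

Whenever we use Lemma~\ref{lem:bet}, we choose $R$ larger than the mistake
bound being proved. The limit of $R$ updates is then harmless: if the bound
failed, we could apply the analysis to the run ending at the first mistake
that exceeds it.

\section{Unit-demand buyers}\label{sec:unit}

Suppose that prices are fixed and each buyer takes at most one item. We
treat taking nothing as a private item $\emptyset_i$ that only buyer $i$
can receive. Her \emph{options} are the $m$ items and $\emptyset_i$. She
has a hidden strict order $>_i$ on them, and $X_i$ denotes the option she
receives.

\begin{thm}\label{thm:main}
For unit-demand buyers with fixed prices, there is a deterministic
polynomial-time algorithm with mistake bound
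\[
O\left(\min\left\{n^{7/4}k\log^{7/2}n,\ \ nk^3\log^3n,\ \ (n^2+nk^2)\log n\right\}\right).
\]
\end{thm}

The three bounds come from three versions of one algorithm, and we run the
best version for the given $n$ and $m$. We first describe what they share.

\subsection{Predicting with an equilibrium}

Let $A_i$ consist of $\emptyset_i$ and the items that $i$ has been seen to
receive. She always receives one of her top $n$ options, so $|A_i|\le k+1$.
At most $nk$ mistakes enlarge some $A_i$. We call the other mistakes
\emph{ordinary}. Variables indexed by options of $i$ are stored in $k+1$
slots, which are assigned as the options appear.

Introduce a dummy buyer $0$, of height $h(0)=0$, who holds every
unallocated option. A \emph{forecast} for $S$ consists of two kinds of
nonnegative numbers.
\begin{itemize}
\item For $v\in S\cup\{0\}$, the number $x_{va}$ is the extent to which $v$
holds $a$. It is zero if $v\in S$ and $a\notin A_v$.
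\item For $i\in S$, distinct $a,b\in A_i$ and
$v\in(S\cup\{0\})\setminus\{i\}$, the number $y_i(b,a,v)$ is the extent to
which $i$ holds $b$ while $v$ holds $a$.
\end{itemize}
They must satisfy
\[
\sum_a x_{ia}=1,\qquad \sum_{v}x_{va}=1,\qquad
\sum_v y_i(b,a,v)=x_{ib},\qquad \sum_{b\ne a}y_i(b,a,v)=x_{va}.
\]
The forecasts form a polytope $\mathcal P$ of polynomial description size.
We denote a forecast simply by $y$. Any allocation $X$ with $X_i\in A_i$
for all $i\in S$ defines a $0/1$ forecast $y^X$.

A \emph{tuple} $\tau=(i,a,b,u,v)$ consists of a buyer $i\in S$, distinct
options $a,b\in A_i$, and two \emph{neighbors}
$u,v\in(S\cup\{0\})\setminus\{i\}$, possibly equal. Its \emph{mirror} is
$(i,b,a,v,u)$. Given scores $\sigma(\tau)$ that are negated by mirroring,
define
\[
\langle y',y\rangle=\sum_{\tau}y'_i(a,b,u)\,y_i(b,a,v)\,\sigma(\tau).
\]
This bilinear form is skew-symmetric. By the minimax theorem, some
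$y\in\mathcal P$ satisfies $\langle y',y\rangle\le0$ for all
$y'\in\mathcal P$. We can find it by linear programming, after dualizing
the maximization over $y'$.

\begin{algorithm}[h]
\SetAlgoRefName{Equilibrium}
Let $A_i=\{\emptyset_i\}$ for all $i$\;
\For{each round}{
Receive $S$, and find $y\in\mathcal P$ with $\langle y',y\rangle\le0$ for all $y'\in\mathcal P$\;
If every $i\in S$ has an option $a$ with $x_{ia}>\frac12$, predict these options; otherwise predict that nothing is sold\;
Learn $X$\;
\uIf{$X_i\notin A_i$ for some $i$}{Add the new options to the sets $A_i$\;}
\ElseIf{the prediction was wrong}{Update the scores, using the weights $w(\tau)=y^X_i(a,b,u)\,y_i(b,a,v)$\;}
}
\caption{Predicts the allocation to unit-demand buyers from tuple scores\label{alg:eq}}
\end{algorithm}

Consider an ordinary mistake of Algorithm~\ref{alg:eq}. By the choice of
$y$,
\begin{equation}\label{eq:nogain}
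\sum_\tau w(\tau)\sigma(\tau)=\langle y^X,y\rangle\le0 .
\end{equation}
If $w(\tau)>0$, then in the true allocation $i$ holds $a$ and $u$ holds
$b$. If also $i\succ u$, then $b$ was available when $i$ chose. Thus
\begin{equation}\label{eq:revealed}
w(\tau)>0\ \text{ and }\ i\succ u\quad\Longrightarrow\quad a>_ib .
\end{equation}

The tuples at buyer $i$ have total weight $\mu_i=1-x_{i,X_i}$. For another
buyer $j\in S$, those with $u=j$ have weight $x_{i,X_j}$, and those with
$v=j$ have weight $x_{j,X_i}$. For a buyer or dummy $z$, let $E_{iz}$ be
the weight of the tuples at $i$ with $u=z$ plus the weight of those with
$v=z$. Then $E_{ij}=E_{ji}$ for buyers $i,j$. Define
\[
\chi(\tau)=\mathbf 1[i\succ u]+\mathbf 1[i\succ v]-1,
\qquad
\cut_r=\sum_{h(i)\ge r>h(z)}E_{iz},
\]
and call $\tau$ a \emph{peak} if $\chi(\tau)=1$.

\begin{lemma}\label{lem:peak}
At an ordinary mistake:
\begin{enumerate}
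\item $\cut_r=2\sum_{\tau:\,h(i)\ge r}w(\tau)\chi(\tau)$ for every $r\ge1$;
\item the peaks have total weight at least $1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed buyer $i$, the sum of $2w(\tau)\chi(\tau)$ over her tuples is
$\sum_{z\prec i}E_{iz}-\sum_{z\succ i}E_{iz}$. When we sum over the buyers
of height at least $r$, the pairs inside that set cancel. This proves the
first claim.

Since the prediction was wrong, some buyer $i$ has $\mu_i\ge\frac12$. Each
of her non-peak tuples has a neighbor above her. Their total weight is
therefore at most $\sum_{z\succ i}E_{zi}\le\cut_{h(i)+1}$. By the first
claim, this is at most twice the weight of the peaks at buyers above $i$.
So $\mu_i$ is at most twice the total weight of the peaks.
\end{proof}

\subsection{A subquadratic bound for any number of items}\label{sec:sub}

We obtain the tuple scores from Lemma~\ref{lem:bet}. Each bettor
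\emph{places} a few comparisons on certain tuples, and places the reversed
comparisons on their mirrors. The score of a tuple is the sum of the scores
of all comparisons placed on it. After an ordinary mistake, the update
contains each of these comparisons with the weight of its tuple. By
\eqref{eq:nogain}, the hypothesis of Lemma~\ref{lem:bet} on scores holds.

Take $Q=n+2$ and a sufficiently large $R=O(n^5)$, so that
$\ell=O(\log n)$. Put
\[
D=4C(k+4)\ell^3 .
\]
The \emph{triple} of a tuple is $(i,\{u,v\})$. The \emph{mass} of a triple
is the total weight its tuples have received in past updates. A triple is
\emph{open} while its mass is at most $3D$, and \emph{closed} afterwards.

We use three kinds of bettors. A bettor concerned with buyer $i$ has its
own node for each option in $A_i$, which we denote by the option itself.
The value of that node is the option's position, counted from the bottom,
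in the order $>_i$ on the final set $A_i$. So the outcome of $[a:b]$ is
$+1$ exactly when $a>_ib$. Node values are used only in the analysis.

\begin{description}
\item[Triple bettors.] There is one for each triple. It places $[a:b]$ on
the tuples of that triple.

\item[Edge bettors.] There is one for each pair $(i,z)$, where $z\ne i$ is
a buyer or the dummy. It has two more nodes $\top$ and $\bot$, with values
$1$ and $0$. On a tuple at $i$, it places $[a:b]$ and $[\bot:\top]$ if
$u=z$, and it places $[a:b]$ and $[\top:\bot]$ if $v=z$. If $u=v=z$, it
places all four.

\item[The global bettor.] For each buyer $i$ it has \emph{private} nodes:
her option nodes, a node $i^*$ of value $h(i)$, and a node $\bar0$ of value
$0$. It also has a \emph{shared} node $\bar j$ of value $h(j)$ for each
buyer $j$. On each tuple whose triple is open, it places two copies of
$[a:b]$, together with $[\bar u:i^*]$ and $[i^*:\bar v]$.
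\end{description}

In each case the mirror receives the reversed comparisons, and the values
are $Q$-admissible. The load of a shared node $\bar j$ is at most
$\sum_{i\ne j}(x_{i,X_j}+x_{j,X_i})\le2$. Every other node belongs to a
single buyer $i$ and appears at most twice per tuple, so its load is at
most $2\mu_i\le2$.

Let $\vol$ be the total weight, over all updates, of the tuples on which a
given bettor placed comparisons. Each bettor places at most four
comparisons on a tuple, so Lemma~\ref{lem:bet} gives
\begin{align}
\gain&\le\sqrt{D\vol}+D&&\text{for a triple or edge bettor,}\label{eq:local}\\
\gain(U)&\le\sqrt{nD\vol}+nD&&\text{for the global bettor and any set $U$ of its nodes.}\label{eq:global}
\end{align}
For the rest of this subsection, $E_{iz}$ and $\cut_r$ denote sums over all
ordinary mistakes.

\begin{lemma}\label{lem:closed}
If $i\succ u$ and $i\succ v$, then the triple $(i,\{u,v\})$ never closes.
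\end{lemma}

\begin{proof}
By \eqref{eq:revealed}, every comparison of positive weight placed by this
triple's bettor has outcome $+1$. So its gain equals $\vol$, which is the
mass of the triple. Now \eqref{eq:local} gives $\vol\le3D$.
\end{proof}

So the global bettor, in ignoring the closed triples, never misses a peak.
We use this to show that neighbors tend to be close in priority. Let
\[
Z=\sum_{z\prec i}\bigl(h(i)-h(z)\bigr)E_{iz}=\sum_{r=1}^n\cut_r .
\]

\begin{lemma}\label{lem:length}
$Z=O(n^{5/2}D)$.
\end{lemma}

\begin{proof}
Let $Y$ be the volume of the global bettor. Fix $r$, and let $U$ consist of
all shared nodes and the private nodes of the buyers of height at least
$r$. The comparisons inside $U$ are exactly those placed on tuples at these
buyers.

Consider such a tuple of positive weight, and let $H$ be the outcome of
$[a:b]$. By \eqref{eq:revealed}, $H\ge2\cdot\mathbf 1[i\succ u]-1$. So the
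four outcomes add up to
\[
2H-2\cdot\mathbf 1[i\succ u]+2\cdot\mathbf 1[i\succ v]\ \ge\ 2\chi(\tau).
\]
The tuples skipped by the global bettor have $\chi\le0$, by
Lemma~\ref{lem:closed}. Lemma~\ref{lem:peak} and \eqref{eq:global}
therefore give $\cut_r\le\gain(U)\le\sqrt{nDY}+nD$. Summing over $r$,
\begin{equation}\label{eq:Z}
Z\le n\sqrt{nDY}+n^2D .
\end{equation}

To bound $Y$, let $s=\lceil\sqrt n\rceil$. There are at most $4ns^2$
triples in which both neighbors are within height $s$ of the buyer. The
mass of a triple grows by at most $1$ per update, so each of them
contributes at most $3D+1$ to $Y$. Every other tuple has a neighbor at
distance more than $s$, so these tuples have total weight at most $2Z/s$.
Hence $Y=O(n^2D+Z/\sqrt n)$. Substituting in \eqref{eq:Z} gives
\[
Z=O\left(n^{5/2}D+\sqrt{n^{5/2}D\cdot Z}\right),
\]
which proves the lemma.
\end{proof}

We can now prove the first bound.

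\begin{proof}[Proof of the first bound in Theorem~\ref{thm:main}]
For $z\prec i$, let $P_{iz}$ be the total weight of the peaks at $i$ with
$v=z$. Consider the edge bettor $(i,z)$ on a tuple of positive weight. If
$u=z$, the outcomes of $[a:b]$ and $[\bot:\top]$ cancel, by
\eqref{eq:revealed}. If $v=z$, the outcomes of $[a:b]$ and $[\top:\bot]$
have a nonnegative sum, and the sum is $2$ at a peak. So the bettor gains
at least $P_{iz}$, and its volume is at most $E_{iz}$. By
\eqref{eq:local},
\[
P_{iz}\le\min\left\{E_{iz},\ \sqrt{DE_{iz}}+D\right\}\le2\sqrt{DE_{iz}} .
\]
Let $T$ be the number of ordinary mistakes. Lemma~\ref{lem:peak},
Cauchy--Schwarz and Lemma~\ref{lem:length} give
\[
\frac T4\le\sum_{z\prec i}P_{iz}
\le2\sqrt{DZ\sum_{z\prec i}\frac1{h(i)-h(z)}}
\le2\sqrt{DZ\,n(1+\ln n)}
=O\left(n^{7/4}D\sqrt{\log n}\right).
\]
Since $D=O(k\log^3n)$ and there are at most $nk$ other mistakes, the bound
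follows.
\end{proof}

\subsection{Better bounds for few items}

When $k$ is small, we can afford a separate variable for each buyer and
each pair of her options. This gives the other two bounds.

\begin{proof}[Proof of the second bound in Theorem~\ref{thm:main}]
Use a single bettor, with $Q$ and $R$ as before. It has the nodes $\bar j$
and $\bar0$ of the global bettor, and a node $(i,a,b)$ for each buyer $i$
and each ordered pair of distinct options in $A_i$. That node has value
$h(i)$ if $a>_ib$, and value $-1$ otherwise. On every tuple the bettor
places
\[
[(i,a,b):\bar v]\qquad\text{and}\qquad[\bar u:(i,b,a)].
\]
The conditions on mirrors, loads and admissibility hold as before. On a
tuple of positive weight, the second comparison has outcome $+1$, by
\eqref{eq:revealed}. The first has outcome $+1$ at a peak. By
Lemma~\ref{lem:peak}, the gain after $T$ ordinary mistakes is at least
$T/2$.

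In one update, the tuples have total weight $\sum_i\mu_i\le2k$. Indeed,
this sum is at most $n$. It is also at most $2m$: at most $m$ buyers
receive an item, and for the others $\mu_i$ is their forecast share of the
$m$ items. The bettor has $O(nk^2)$ nodes, so Lemma~\ref{lem:bet} gives
\[
T=O\left(\sqrt{nk^2\ell^3\cdot kT}+nk^2\ell^3\right).
\]
Hence $T=O(nk^3\log^3n)$.
\end{proof}

\begin{proof}[Proof of the third bound in Theorem~\ref{thm:main}]
This time the scores come from Lemma~\ref{lem:vaidya}. Its variables are
$\phi^i_{ab}=-\phi^i_{ba}$ for pairs of options of $i$, and
$\gamma_{ij}=-\gamma_{ji}$ for pairs of buyers. There are $N=O(n^2+nk^2)$
of them. Set $\gamma_{i0}=0$, and use the current proposal to define
\[
\sigma(\tau)=\phi^i_{ab}-\tfrac12(\gamma_{iu}-\gamma_{iv}).
\]
At an ordinary mistake, antisymmetry of $\gamma$ gives
\[
\sum_\tau w(\tau)\gamma_{iv}=\sum_{i\ne j}x_{j,X_i}\gamma_{ij}
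=-\sum_{i\ne j}x_{i,X_j}\gamma_{ij}=-\sum_\tau w(\tau)\gamma_{iu}.
\]
So \eqref{eq:nogain} reads
$\sum_\tau w(\tau)(\phi^i_{ab}-\gamma_{iu})\le0$. The total weight is
positive, so some tuple of positive weight has
$\phi^i_{ab}-\gamma_{iu}\le0$. We answer the proposal with this linear
form.

It remains to exhibit a cube on which all answers are positive. Consider
the point with $\phi^i_{ab}=2h(i)$ whenever $a>_ib$, and
$\gamma_{ij}=h(i)+h(j)$ whenever $i\succ j$. Take any tuple of positive
weight. If $i\succ u$, then $a>_ib$ by \eqref{eq:revealed}, so
$\phi^i_{ab}-\gamma_{iu}\ge h(i)-h(u)\ge1$. If $u\succ i$, then
$\phi^i_{ab}-\gamma_{iu}\ge-2h(i)+h(i)+h(u)\ge1$. So every answer is
positive on the cube of side $1/2$ centered at this point, which lies in
$[-3n,3n]^N$. By Lemma~\ref{lem:vaidya}, there are $O(N\log n)$ ordinary
mistakes.
\end{proof}

\section{Variable prices: additive and unit-demand}

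Now each round comes with observed prices $p\in\{0,\dots,V\}^m$, where
$V\ge2$. Buyer $i$ has a hidden value $\nu_i(a)\in\{0,\dots,V\}$ for each
item $a$, and maximizes value minus price.

\subsection{Additive}

An additive buyer $i$ takes each available item $a$ with $\nu_i(a)>p(a)$.
A mistake can again be due to either a value or a priority. Here, though,
the winner of an item certainly wanted it. We exploit this by predicting
that a buyer wants an item only when we are fairly sure that she does.

\begin{thm}\label{thm:additive}
For additive buyers with variable prices, there is a deterministic
algorithm with mistake bound $O(nm\log V+n\log^3n)$ that runs in time
$\poly(n,m,\log V)$ per round. Every deterministic algorithm can be forced
to make $\Omega(nm\log V+n\log n)$ mistakes.
\end{thm}

\begin{proof}
For each pair $(i,a)$, keep a weight on each possible value of $\nu_i(a)$,
initially $1$. Call $i$ \emph{keen} on $a$ if the values at most $p(a)$
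carry at most $1/8$ of this weight. Also run Lemma~\ref{lem:bet} with one
bettor, whose nodes are the buyers and whose values are their heights. Take
$Q=n$ and a sufficiently large $R=\poly(n,m,\log V)$.

For each item $a$, consider the buyers of $S$ who are keen on it. If there
are none, predict that $a$ is unsold. If one of them, $j$, has
$\sigma([j:i])>0$ for all the others $i$, predict that $j$ wins $a$.
Otherwise predict any one of them. After a mistake, choose one mispredicted
item $a$ and proceed as follows.
\begin{enumerate}
\item If $a$ was unsold, then we predicted some keen buyer $i$. Set her
weights on the values above $p(a)$ to zero.
\item If the winner $j$ was not keen, set her weights on the values at most
$p(a)$ to zero.
\item If the winner $j$ was keen, then some other keen buyer $i\in S$ has
$\sigma([j:i])\le0$. Give the bettor the update $[j:i]$ with weight $1$,
and double the weights of $i$ on the values at most $p(a)$.
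\end{enumerate}
The weights are piecewise constant, with at most one new breakpoint per
mistake, so they can be stored in polynomial space.

Let $T_1$ count the mistakes of the first two types, and let $T_2$ count
those of the third. Let $F$ count the mistakes of the third type in which
$i\succ j$. The bettor gains $T_2-2F$, so
\[
T_2-2F\le\sqrt{Cn\ell^3T_2}+Cn\ell^3,
\qquad\text{and hence}\qquad T_2\le4F+3Cn\ell^3 .
\]

Sum over all pairs $(i,a)$ the natural logarithm of the fraction of weight
on the true value. This sum starts at $-nm\ln(V+1)$ and never exceeds $0$.
The first two types of mistake remove at least $1/8$ of a pair's weight and
never remove the true value, so they increase the sum by at least $1/8$.
The third type multiplies a pair's total weight by at most $9/8$. If
$i\succ j$, it also doubles the weight of the true value, because $i$
passed over $a$. Thus
\[
\tfrac18T_1+F\ln2-\tfrac18T_2\le nm\ln(V+1).
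\]
Since $\ln2>\frac12$, the two inequalities give
$T_1+T_2=O(nm\log V+n\ell^3)$. Finally,
$n\ell^3=O(n\log^3n+nm\log V)$.

For the lower bound, present one buyer at a time and price all items but
one at $V$. Binary search on the remaining price forces
$\lfloor\log_2(V+1)\rfloor$ mistakes for each pair $(i,a)$. Separately, a
single item wanted by everyone forces $\Omega(n\log n)$ mistakes
\cite{BMM}.
\end{proof}

\subsection{Unit-Demand}

A unit-demand buyer takes the available option that maximizes
$\nu_i(a)-p(a)$, where $\emptyset_i$ has value and price zero. She breaks
ties by a fixed hidden ranking $\omega_i$ of her options, with ranks in
$\{0,\dots,m\}$ and higher ranks preferred. The offsets in
Lemma~\ref{lem:bet} were included for this case.

\begin{thm}\label{thm:unitvariable}
For unit-demand buyers with variable prices, there is a deterministic
algorithm with mistake bound $O(n^{7/4}m\log^{7/2}(nmV))$ that runs in time
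$\poly(n,m,V)$ per round. A randomized version runs in time
$\poly(n,m,\log V)$ per round and meets this bound with probability at
least $1-2^{-nm}$.
\end{thm}

\begin{proof}
Run the algorithm of Section~\ref{sec:sub}, with $m$ in place of $k$ and
with all $m+1$ options in $A_i$ from the start. Give the option node $a$ of
buyer $i$ the value $(m+1)\nu_i(a)+\omega_i(a)$. Replace each comparison
$[a:b]$ by $[a:b]_\delta$, where $\delta=(m+1)(p(a)-p(b))$.

The outcome of this comparison is $+1$ exactly when $i$ prefers $a$ to $b$
at the current prices. So \eqref{eq:revealed} holds, with $>_i$ denoting
her preferences in the current round. The analysis used nothing else about
preferences. The values are $Q$-admissible for some $Q=O(n+mV)$, and we
take a sufficiently large $R=\poly(n,m,\log V)$. Then
$D=O(m\log^3(nmV))$, and there are $O(n^{7/4}D\sqrt{\log n})$ mistakes.
\end{proof}

\section{Single-minded buyers with multiple copies}

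A single-minded buyer has a hidden demand set. She wins, and takes one copy
of each item in the set, if all of these items are still in stock at her
turn. The learner sees and predicts only the set of winners. With one copy
of each item, $O(n^2)$ mistakes suffice \cite{BMM}. With more copies, the
question was whether the mistake bound and running time can be polynomial
in $n$, $m$ and the number of copies.

Copies beyond the $n$th are irrelevant, so there are at most
$n!\,2^{nm}n^m$ hypotheses. The halving algorithm therefore makes
$O(nm+(n+m)\log n)$ mistakes, and any obstacle must be computational.

We use the \emph{local pseudorandom generator assumption}. It states that
for each $s>1$ there is a predicate of constant arity with the following
property. Apply the predicate to $d^s$ public random tuples of the bits of
a random $d$-bit seed. Then no polynomial-time algorithm distinguishes the
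output from uniform with advantage above $1/3$. Under this assumption,
\citet[Theorem~3.1]{DV} prove that for every $q(d)=\omega(1)$, DNF formulas
with $d$ variables and $q(d)$ terms are not efficiently PAC learnable.

\begin{thm}\label{thm:copies}
Under the local pseudorandom generator assumption, no algorithm predicts
the winners among single-minded buyers with multiple copies using
polynomial time per round and polynomially many mistakes. This holds even
if the priority order is known and no item has more than $n$ copies.
\end{thm}

\begin{proof}
Take a DNF formula with $d$ variables and $q\le d$ nonempty terms. Create a
buyer for each of the $2d$ literals, and one \emph{probe} buyer who is last
in priority. Create an item for each term, with as many copies as the term
has literals, and one extra item with $2d$ copies. Each literal demands the
extra item and the items of the terms that contain it. The probe demands
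all the term items.

Given a truth assignment, let $S$ consist of the true literals and the
probe. Every literal in $S$ wins, since each item has enough copies for all
the literals that demand it. The probe loses exactly when some term item is
sold out, that is, exactly when the formula is true. So an efficient
learner for the winners is an efficient mistake-bound learner for DNF
formulas. Such a learner yields an efficient PAC learner \cite{Angluin},
which contradicts \cite{DV}.
\end{proof}

\section{Discussion}\label{sec:discussion}

For unit-demand buyers with fixed prices, the right benchmark is the
following extension of the information-theoretic bound of \cite{BMM} to all
$n$ and $m$.

\begin{observation}
Without a limit on running time, the optimal mistake bound is
$\Theta(nk\log k+n\log n)$.
\end{observation}

\begin{proof}
For the upper bound, maintain the sets $A_i$. Run the halving algorithm
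over all priority orders and all orders on each buyer's $k+1$ slots, where
a hypothesis predicts by serving each buyer from her current set $A_i$. The
true hypothesis is correct whenever no new option appears. So there are at
most $nk+\log_2(n!\,((k+1)!)^n)$ mistakes.

For the lower bound, apply the two adversaries of \cite{BMM}. The one for a
single item forces $\Omega(n\log n)$ mistakes. The other, run with
$\lfloor k/2\rfloor$ items and as many auxiliary buyers, makes the learner
sort these items for each of at least $n/2$ remaining buyers. This forces
$\Omega(nk\log k)$ mistakes.
\end{proof}

Up to logarithmic factors, Theorem~\ref{thm:main} is within a factor
$\min\{n^{3/4},\,k^2,\,k+n/k\}$ of this benchmark. It is therefore nearly
optimal for polylogarithmically many items. For $m=\Theta(n)$, it lowers
the exponent of $n$ from $3$ to $11/4$, while the benchmark has exponent
$2$. We have neither an efficient algorithm that meets the benchmark nor a
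proof that none exists, so the $O(nm\log m)$ question of \cite{BMM} remains
open.

Our analysis pays $D$ separately for each triple and each edge at a buyer,
although all of these bettors are learning the same preference order. A
natural next step is to let them share what they learn without knowing
which of them see reliable examples. A second question is whether the term
$n\log^3n$ in Theorem~\ref{thm:additive} can be lowered to $n\log n$, which
would make that bound optimal for all parameters.

\end{document}
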